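\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Fractional smoothness via random ellipses]
{Fractional smoothness of distributions of Gaussian polynomials
and integration by parts along a random ellipse}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of the theorem of Bogachev, Kosov and Zelenov
that the law of a non-constant Gaussian polynomial of degree~$d$ has a density in
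the Nikol'skii--Besov class $B^{1/d}(\R)$, together with its analog for
nondegenerate polynomial mappings to~$\R^k$. One argument covers all~$k$ and gives
the order $1/(k(d-1)+1)$, with a bound independent of the number of variables.
It rests on counting zeros of trigonometric polynomials and does not invoke
the Carbery--Wright inequality, localization, or hypercontractivity.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the fractional smoothness of images of Gaussian
measures under polynomial mappings. Bogachev, Kosov and Zelenov proved that the
distribution of a non-constant polynomial of degree~$d$ lies in the class
$B^{1/d}(\R)$, see \cite[Theorem~5.7]{BKZ} (the definitions are recalled in
Section~2). By a separate argument they showed in \cite[Theorem~4.1]{BKZ} that
if $f=(f_1,\ldots,f_k)$ is a polynomial mapping of degree $d\ge2$ whose Malliavin
determinant $\Delta_f$ and variances $\sigma_{f_i}^2$ satisfy
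\begin{equation}\label{hyp}
\int\Delta_f\,d\gamma\ge a>0,\qquad \max_{i\le k}\sigma_{f_i}\le b,
\end{equation}
then the distribution of $f$ lies in $B^\alpha(\R^k)$ whenever $\alpha<1/(4k(d-1))$.
Both theorems come with dimension-free bounds and hold in infinitely many variables.

Our main result (Section~4) is a simpler proof of both assertions at once.
We show that \eqref{hyp} implies
$$
\|(\gamma\circ f^{-1})_h-\gamma\circ f^{-1}\|_{\rm TV}
\le C(k,d)\Bigl(\frac{b^{k-1}|h|}{\sqrt a}\Bigr)^{\alpha},
\qquad \alpha=\frac{1}{k(d-1)+1}.
$$
For $k=1$ this is the optimal order $1/d$, and for $k>1$ it is higher than the
order in~\cite{BKZ}.

Let us recall the known proofs. In \cite{BKZ} the order $1/d$ is obtained by
integrating by parts in one fixed direction. That argument is short once the
Carbery--Wright inequality \cite{CW}, \cite{NSV} is granted, but it treats only
$k=1$, and its constant involves a single directional derivative of~$f$ rather than
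the variance. Kosov \cite{K18}, \cite{K25} obtained the bound in terms of the
variance, for all log-concave measures, with the aid of a localization lemma.
For mappings, the proof in \cite{BKZ} uses the Ornstein--Uhlenbeck operator and
moment bounds for the derivatives of the determinant and the adjugate of the
Malliavin matrix. Kosov and Zhukova \cite{KZ1} refined these bounds and reached all
$\alpha<1/(2k(d-1))$. In \cite{KZ2} they reached the order $1/(k(d-1)+1)$ for all
log-concave measures, with a different nondegeneracy parameter, by averaging over
a Grassmannian, a compactness argument, and localization. Thus our order of
smoothness is not new, and our method, unlike theirs, is purely Gaussian.

The simplification comes from one lemma (Section~3), which bounds
$\int\langle\nabla g,V\rangle\,d\gamma$ for a truncated rational vector field $V$
through the sizes of $g$ and $V$ and the degree of~$V$. On the random ellipse
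$\xi\cos t+\eta\sin t$ the length of $V$ has boundedly many intervals of
monotonicity, so one can integrate by parts there without estimating any derivative
of~$V$. We apply the lemma twice. The first application proves the small ball
estimate for which the Carbery--Wright inequality is usually quoted, and the second
proves the theorem. Besides calculus, linear algebra and the rotation invariance
of Gaussian measures, we use only the Hermite expansion of a polynomial.

Several ingredients are borrowed. The rotation $\xi\cos t+\eta\sin t$ is the device
of Maurey and Pisier~\cite{P}. Counting zeros along it is the idea by which
Kane~\cite{Kane1} bounded the Gaussian surface area of polynomial level sets, and
Lemma~\ref{key} can be regarded as a vector field version of that bound.
Lemma~\ref{small} follows his comparison of a polynomial with its gradient,
see \cite{Kane2}, \cite{Kane3} and also \cite[Section~4.1]{KM}; an elementary
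small ball estimate with a weaker exponent is due to Lovett~\cite{L}.
Integration by parts over intervals of monotonicity goes back to van der Corput and
is used in this context, along straight lines, in~\cite{K25}. The splitting
according to the size of $\Delta_f$ and the passage from test functions to shifts
are as in~\cite{BKZ}. The vector field in Section~4 is the usual one from
the Malliavin calculus; the formula for its length is also exploited in~\cite{KZ1}.

In Section~5 we spell out the case $k=1$, and in Section~6 we record the
resulting estimate for the total variation distance.

\section{Definitions and notation}

Let $\gamma_n$ be the standard Gaussian measure on~$\R^n$. We write $\|\cdot\|_2$
for the norm in $L^2(\gamma_n)$ of a scalar or vector function, $\sigma_p^2$ for
the variance of a function~$p$, and $I_D$ for the indicator of a set~$D$.
If $p$ is a polynomial of degree at most~$d$, then
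\begin{equation}\label{poin}
\sigma_p^2\le\|\nabla p\|_2^2\le d\,\sigma_p^2 .
\end{equation}
Indeed, if $p_j$ is the component of degree $j$ in the Hermite expansion of~$p$,
then $\sigma_p^2=\sum_{j=1}^d\|p_j\|_2^2$ and
$\|\nabla p\|_2^2=\sum_{j=1}^d j\|p_j\|_2^2$ (see \cite[Chapter~1]{GM}).

For a polynomial mapping $f\colon\R^n\to\R^k$ with the $k\times n$ Jacobian
matrix~$J$, the Malliavin matrix and its determinant are
$$
M_f=JJ^{T}=\bigl(\langle\nabla f_i,\nabla f_j\rangle\bigr)_{i,j\le k},
\qquad \Delta_f=\det M_f .
$$
The adjugate matrix $A_f$ satisfies $M_fA_f=\Delta_f\,{\rm I}$; for $k=1$ it equals~$1$.

For a bounded Borel measure $\nu$ on $\R^k$ let $\nu_h(B)=\nu(B-h)$, and let
$\|\nu\|_{\rm TV}$ be the supremum of $\int\psi\,d\nu$ over all
$\psi\in C_b^\infty(\R^k)$ with $\|\psi\|_\infty\le1$. Given $\alpha\in(0,1]$, we
write $\nu\in B^\alpha(\R^k)$ if
$$
\|\nu\|_{B^\alpha}:=\sup_{h\ne0}|h|^{-\alpha}\|\nu_h-\nu\|_{\rm TV}<\infty .
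$$
Such a measure is the limit in variation of its mollifications, so it has a
density~$\varrho$. The condition then reads
$\|\varrho(\cdot+h)-\varrho\|_{L^1}\le C|h|^\alpha$, which defines the
Nikol'skii--Besov class $B^\alpha_{1,\infty}$ for $\alpha<1$ and the class $BV$
for $\alpha=1$.

The next paragraph is needed only for the infinite-dimensional statements.
Let $\gamma$ be a centered Radon Gaussian measure on a locally convex space, with
Cameron--Martin space~$H$. The class $\mathcal P^d(\gamma)$ of measurable
polynomials is the closure in $L^2(\gamma)$ of the set of cylindrical polynomials
$p(l_1,\ldots,l_n)$, where $\deg p\le d$ and the $l_i$ are continuous linear
functionals. Choosing the $l_i$ orthonormal in $L^2(\gamma)$, we identify any finite
family of cylindrical polynomials with polynomials on $(\R^n,\gamma_n)$.
By \eqref{poin}, if such polynomials converge in $L^2(\gamma)$ to~$f$, then their
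gradients converge in $L^2(\gamma;H)$. The limit is the Sobolev gradient
$\nabla f$, and $M_f$, $\Delta_f$ are defined as above with the inner product
of~$H$ (see \cite[Chapter~5]{GM}).

\section{Estimates along a random ellipse}

Let $\xi$ and $\eta$ be independent random vectors with distribution~$\gamma_n$. Set
$$
\xi_t=\xi\cos t+\eta\sin t,\qquad
\eta_t=\frac{d\xi_t}{dt}=-\xi\sin t+\eta\cos t .
$$
For every $t$ the pair $(\xi_t,\eta_t)$ has the same distribution as $(\xi,\eta)$.
For a scalar or vector Borel function $u$ on $\R^n$, let $u^*$ denote the essential
supremum of $|u(\xi_t)|$ over $t\in[0,2\pi]$; this is a random variable.

If $R$ is a polynomial of degree at most~$N$, then
$R(\xi_t)=\sum_{|j|\le N}c_je^{ijt}$ is a trigonometric polynomial of degree at
most~$N$. Any such function vanishes identically or has at most $2N$ zeros in
$[0,2\pi)$. If $R\ge0$, then $|c_j|\le c_0=\frac1{2\pi}\int_0^{2\pi}R(\xi_t)\,dt$,
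and hence
\begin{equation}\label{max}
\E R^*\le(2N+1)\int R\,d\gamma_n .
\end{equation}

\begin{lemma}\label{key}
Let $U\colon\R^n\to\R^n$ and $q,r\colon\R^n\to\R$ be polynomial of degree at most
$N$, where $N\ge1$, and let $\delta>0$. Set $D=\{q\ge\delta,\ r>0\}$, and let
$V=U/q$ on $D$ and $V=0$ outside~$D$. If $g$ is a smooth function with gradient
of polynomial growth and $|g|\le S$ on~$D$, then
$$
\biggl|\int\langle\nabla g,V\rangle\,d\gamma_n\biggr|\le 6NS\,\E V^* .
$$
\end{lemma}

\begin{proof}
For all $u,v\in\R^n$ we have
$$
\E\bigl[\langle u,\eta\rangle\,|v|\sign\langle v,\eta\rangle\bigr]
=\sqrt{2/\pi}\,\langle u,v\rangle,
$$
because the part of $u$ orthogonal to $v$ contributes zero. Set
$$
G(t)=g(\xi_t),\qquad w(t)=|V(\xi_t)|\sign\langle V(\xi_t),\eta_t\rangle .
$$
Then $G'(t)=\langle\nabla g(\xi_t),\eta_t\rangle$. Applying the above identity
conditionally on $\xi_t$ and integrating in~$t$, we obtain
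\begin{equation}\label{rep}
\sqrt{8\pi}\int\langle\nabla g,V\rangle\,d\gamma_n=\E\int_0^{2\pi}G'(t)w(t)\,dt .
\end{equation}
Fubini's theorem applies, since $\nabla g$ and $V$ have polynomial growth.

Fix $\xi,\eta$ and regard $U,q,r$ as functions of~$t$ by evaluating them at~$\xi_t$.
The four trigonometric polynomials
$$
q-\delta,\qquad r,\qquad \langle U,\eta_t\rangle,\qquad (|U|^2)'q-2|U|^2q'
$$
have degrees at most $N$, $N$, $N+1$, $3N$. The zeros of those that do not vanish
identically cut $(0,2\pi)$ into at most $12N+3$ open intervals, on each of which
all four have constant sign ($1$, $0$ or~$-1$). On such an interval $(t_1,t_2)$
either $w=0$, or $\xi_t$ stays in $D$ and $w=\pm|U|/q\ne0$ with a fixed sign.
In the latter case $|G|\le S$, and $w$ is smooth and monotone, since the fourth
polynomial equals $q^3(|U|^2/q^2)'$. Integration by parts gives
$$
\biggl|\int_{t_1}^{t_2}G'w\,dt\biggr|
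\le S\bigl(|w(t_1+)|+|w(t_2-)|+|w(t_2-)-w(t_1+)|\bigr)\le 2SV^* .
$$
It remains to sum over the intervals, use \eqref{rep}, and note that
$2(12N+3)\le 6N\sqrt{8\pi}$.
\end{proof}

The following small ball estimate is a special case of the Carbery--Wright
inequality. We derive it from Lemma~\ref{key}.

\begin{lemma}\label{small}
For every integer $m\ge0$ there is a number $c(m)\ge1$ such that every polynomial
mapping $P\colon\R^n\to\R^l$ of degree at most $m$, with arbitrary $n$ and~$l$,
satisfies
$$
\gamma_n\bigl(|P|<\varepsilon^m\|P\|_2\bigr)\le c(m)\,\varepsilon
\qquad\forall\,\varepsilon>0 .
$$
\end{lemma}

\begin{proof}
We use induction on~$m$. For $m=0$ the set in question is empty. Let $m\ge1$, and
consider first a scalar polynomial $p$ with $\|p\|_2=1$. It suffices to treat the
case where $\varepsilon\le1/2$ and $s:=\|\nabla p\|_2>0$. By the inductive
hypothesis for~$\nabla p$,
$$
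\gamma_n(|p|<\varepsilon^m)\le c(m-1)\varepsilon+\gamma_n(D),\qquad
D=\{|\nabla p|\ge\varepsilon^{m-1}s,\ |p|<\varepsilon^m\}.
$$
Apply Lemma~\ref{key} with $g=p$, $U=\nabla p$, $q=|\nabla p|^2$,
$\delta=\varepsilon^{2m-2}s^2$, $r=\varepsilon^{2m}-p^2$.
Here $\langle\nabla g,V\rangle=I_D$, $S=\varepsilon^m$ and
$|V|\le I_D/(\varepsilon^{m-1}s)$, so
$$
\gamma_n(D)\le 12m\,\varepsilon\,s^{-1}\,\E I_D^* .
$$
If $s\ge1/4$, then $s^{-1}\E I_D^*\le4$. If $s<1/4$, then by \eqref{poin} the mean
$\bar p$ of $p$ satisfies $|\bar p|\ge1-\sigma_p\ge3/4$. Since $|p|<1/2$ on~$D$,
we have $I_D\le16(p-\bar p)^2$, and \eqref{max} yields
$s^{-1}\E I_D^*\le16(4m+1)s\le4(4m+1)$. This settles the scalar case.

Now let $P$ be a mapping with $\|P\|_2=1$. Normalizing its nonzero components, we
write $|P|^2=\sum_i\lambda_ip_i^2$, where $\|p_i\|_2=1$, $\lambda_i>0$,
$\sum_i\lambda_i=1$. At a point where $|P|<\varepsilon^m$, the weights $\lambda_i$
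of the indices with $|p_i|\ge(2\varepsilon)^m$ add up to at most $1/4$. Therefore,
$$
\gamma_n(|P|<\varepsilon^m)\le
\frac43\sum_i\lambda_i\,\gamma_n\bigl(|p_i|<(2\varepsilon)^m\bigr),
$$
and the scalar case completes the induction.
\end{proof}

\section{Fractional smoothness of distributions of polynomial mappings}

From now on $C$ denotes numbers that depend only on $k$ and~$d$ and may change
from line to line, and
$$
m=k(d-1),\qquad \alpha=\frac1{m+1},\qquad K=\frac{b^{k-1}}{\sqrt a}.
$$

\begin{theorem}\label{main}
Let $k,d\in\mathbb N$, $a>0$, $b>0$. Suppose that a polynomial mapping
$f\colon\R^n\to\R^k$ of degree at most $d$ satisfies \eqref{hyp} with
$\gamma=\gamma_n$. Then, for all $\varphi\in C_b^\infty(\R^k)$ and all unit
vectors $e\in\R^k$,
\begin{equation}\label{test}
\biggl|\int\partial_e\varphi(f)\,d\gamma\biggr|
\le CK^\alpha\|\varphi\|_\infty^{\alpha}\|\partial_e\varphi\|_\infty^{1-\alpha}.
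\end{equation}
Consequently, $\gamma\circ f^{-1}\in B^\alpha(\R^k)$ and
$\|\gamma\circ f^{-1}\|_{B^\alpha}\le CK^\alpha$.
\end{theorem}

\begin{proof}
Let $\varepsilon>0$ and $D=\{\Delta_f\ge a\varepsilon^{2m}\}$. By the Cauchy--Binet
formula, $\Delta_f=|P|^2$, where $P$ is the vector of the $k\times k$ minors of~$J$.
Its degree is at most~$m$ and $\|P\|_2^2\ge a$, so Lemma~\ref{small} gives
$\gamma(\R^n\setminus D)\le C\varepsilon$.

Let $U=J^TA_fe$ and $R=(\tr M_f)^{k-1}$. The eigenvalues of $A_f$ are products of
$k-1$ eigenvalues of~$M_f$, hence
$$
JU=\Delta_f\,e,\qquad |U|^2=\Delta_f\langle A_fe,e\rangle\le\Delta_fR .
$$
Thus on $D$ the field $V=U/\Delta_f$ satisfies
$$
\langle\nabla(\varphi\circ f),V\rangle=\partial_e\varphi(f),\qquad
|V|^2\le\frac{R}{a\varepsilon^{2m}} .
$$
We estimate the integral over $D$ by Lemma~\ref{key} with $g=\varphi\circ f$,
$q=\Delta_f$, $r=1$, and the integral over the complement trivially. Using
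$\E\sqrt{R^*}\le\sqrt{\E R^*}$ and \eqref{max}, we get
\begin{equation}\label{two}
\biggl|\int\partial_e\varphi(f)\,d\gamma\biggr|
\le C\varepsilon^{-m}\Bigl(\frac1a\int R\,d\gamma\Bigr)^{1/2}\|\varphi\|_\infty
+C\varepsilon\|\partial_e\varphi\|_\infty .
\end{equation}

Next, $\int R\,d\gamma\le Cb^{2k-2}$. For $k=1$ this is clear, as $R=1$. In
general, $R$ is a sum of squares of polynomials of degree at most~$m$, so
$\int R\,d\gamma\le CR(x)$ on a set of measure at least $2/3$ by Lemma~\ref{small}.
By \eqref{poin} and Chebyshev's inequality, $\tr M_f(x)\le2kdb^2$ on a set of
measure at least~$1/2$. A common point of these two sets gives the claim.

If $\partial_e\varphi\not\equiv0$, then \eqref{test} follows from \eqref{two} with
$\varepsilon=(K\|\varphi\|_\infty/\|\partial_e\varphi\|_\infty)^\alpha$; otherwise
it is trivial.

Finally, let $h=|h|e$ and $\psi\in C_b^\infty(\R^k)$, $\|\psi\|_\infty\le1$.
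The function $\varphi(y)=\int_0^{|h|}\psi(y+se)\,ds$ is bounded by $|h|$, and
$\partial_e\varphi=\psi(\cdot+h)-\psi$ is bounded by~$2$. By \eqref{test},
$\int[\psi(f+h)-\psi(f)]\,d\gamma\le CK^\alpha|h|^\alpha$, which is the last
assertion.
\end{proof}

Since $C$ does not involve~$n$, we can pass to infinitely many variables.

\begin{corollary}\label{inf}
Theorem~\ref{main} remains valid for any centered Radon Gaussian measure $\gamma$
on a locally convex space and any mapping $f$ with components in
$\mathcal P^d(\gamma)$ that satisfies~\eqref{hyp}. In particular,
$\gamma\circ f^{-1}\in B^\alpha(\R^k)$ unless $\Delta_f=0$ a.e.
\end{corollary}

\begin{proof}
Take cylindrical polynomial mappings $f^{(j)}$ of degree at most $d$ converging to
$f$ in $L^2(\gamma)$. After passing to a subsequence, the gradients of their
components converge a.e., so that $\liminf_j\int\Delta_{f^{(j)}}\,d\gamma\ge a$ by
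Fatou's lemma. The variances of the components also converge. Hence, whenever
$0<a'<a$ and $b'>b$, inequality \eqref{test} with $a',b'$ holds for $f^{(j)}$ for
all large~$j$. Letting $j\to\infty$ and then $a'\to a$, $b'\to b$, we obtain
\eqref{test} for~$f$. The bound for shifts follows from it as before.
\end{proof}

\begin{remark}\label{lower}
The left-hand side of \eqref{test} is also at most $\|\partial_e\varphi\|_\infty$.
A weighted geometric mean of the two bounds shows that \eqref{test}, and with it the
bound for shifts, holds with any $\beta\in(0,\alpha]$ in place of~$\alpha$.
For $d\ge2$ this includes all the orders $\beta=1/(4k(d-1)+\tau)$, $\tau>0$, from
\cite[Theorem~4.1 and Corollary~4.4]{BKZ}, and for $d=1$ it includes all
$\beta\in(0,1]$. As in \cite{BKZ}, the embedding
$B^\alpha(\R^k)\subset L^p(\R^k)$, $1\le p<k/(k-\alpha)$
(see \cite[Section~6.3]{N}), places the density in these spaces~$L^p$.
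\end{remark}

\section{The one-dimensional case}

For $k=1$ we have $\Delta_f=|\nabla f|^2$ and $\alpha=1/d$, and the number $b$ drops
out. Taking $a=\|\nabla f\|_2^2$ in Corollary~\ref{inf}, we obtain the following.

\begin{corollary}\label{one}
For every $d\in\mathbb N$ there is a number $C(d)$ such that, for any centered Radon
Gaussian measure $\gamma$, any $f\in\mathcal P^d(\gamma)$ that is not a constant
a.e., and any $\varphi\in C_b^\infty(\R)$,
$$
\biggl|\int\varphi'(f)\,d\gamma\biggr|\le
C(d)\|\nabla f\|_2^{-1/d}\|\varphi\|_\infty^{1/d}\|\varphi'\|_\infty^{1-1/d}.
$$
Moreover, $\gamma\circ f^{-1}\in B^{1/d}(\R)$ and
$\|\gamma\circ f^{-1}\|_{B^{1/d}}\le C(d)\|\nabla f\|_2^{-1/d}$.
\end{corollary}

Since $\|\nabla f\|_2\ge\sup_{|e|_H=1}\|\partial_ef\|_2$, this contains
\cite[Theorem~5.7 and Corollary~5.8]{BKZ}. Since also $\|\nabla f\|_2\ge\sigma_f>0$,
it contains the Gaussian case of the variance bound from \cite{K18} and, by
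Remark~\ref{lower}, the bounds of lower order from \cite[Theorem~5.1]{BKZ}.

\begin{example}
As observed in \cite{BKZ}, the order $1/d$ cannot be raised. If $\mu$ is the law of
$x^d$ under~$\gamma_1$ and $0<h\le1$, then, evaluating $\mu-\mu_h$ on
$(-\infty,h]$, we find
$$
\|\mu_h-\mu\|_{\rm TV}\ge\mu\bigl((0,h]\bigr)
\ge\gamma_1\bigl((0,h^{1/d}]\bigr)\ge h^{1/d}/5 .
$$
\end{example}

\begin{remark}
The induction in Lemma~\ref{small} gives constants that grow rapidly with the
degree. The Carbery--Wright inequality \cite{CW} states that
$\gamma_n(|p|\le t\int|p|\,d\gamma_n)\le cNt^{1/N}$ for nonzero polynomials $p$ of
degree at most $N$, with an absolute constant~$c$. If one prefers to quote it, then
Lemma~\ref{small} follows with $c(m)=O(m)$ by taking $p=|P|^2$. As $R^*=1$ for
$k=1$, our proof then gives $C(d)=O(d)$ in Corollary~\ref{one}, the rate found
in~\cite{K25}.
\end{remark}

\section{Bounds via the Kantorovich distance}

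For probability measures $\mu,\nu$ on $\R^k$ with finite first moments, let
$d_{\rm K}(\mu,\nu)$ be the supremum of $\int\psi\,d(\mu-\nu)$ over all
$\psi\in C_b^\infty(\R^k)$ with $|\nabla\psi|\le1$. Let $\zeta$ have
distribution~$\gamma_k$. The fractional Hardy--Landau--Littlewood inequality
\cite[Theorem~3.2]{BKZ} says that, for $\mu,\nu\in B^\beta(\R^k)$ and $0<\beta\le1$,
\begin{equation}\label{hll}
\|\mu-\nu\|_{\rm TV}\le\bigl(1+\E|\zeta|^\beta\bigr)
\|\mu-\nu\|_{B^\beta}^{1/(1+\beta)}d_{\rm K}(\mu,\nu)^{\beta/(1+\beta)} .
\end{equation}
Its original proof is already brief, and we recall it only for completeness.
Let $\omega=\mu-\nu\ne0$, $\|\psi\|_\infty\le1$, and
$\psi_\varepsilon(y)=\E\psi(y+\varepsilon\zeta)$. Then
$\nabla\psi_\varepsilon(y)=\varepsilon^{-1}\E[\zeta\psi(y+\varepsilon\zeta)]$ has
length at most $\varepsilon^{-1}$, so
$$
\int\psi\,d\omega=\E\int\psi\,d(\omega-\omega_{\varepsilon\zeta})
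+\int\psi_\varepsilon\,d\omega
\le\varepsilon^\beta\|\omega\|_{B^\beta}\E|\zeta|^\beta
+\varepsilon^{-1}d_{\rm K}(\mu,\nu),
$$
and one takes $\varepsilon^{1+\beta}=d_{\rm K}(\mu,\nu)/\|\omega\|_{B^\beta}$.
Inequality \eqref{hll} with $\beta=\alpha$ and Corollary~\ref{inf} give the
following estimate, whose exponent agrees with that in~\cite{KZ2}.

\begin{corollary}
If two mappings $f$ and $g$ with values in $\R^k$ and components in
$\mathcal P^d(\gamma)$ both satisfy \eqref{hyp}, then
$$
\|\gamma\circ f^{-1}-\gamma\circ g^{-1}\|_{\rm TV}\le
C\bigl(K\,d_{\rm K}(\gamma\circ f^{-1},\gamma\circ g^{-1})\bigr)^{\theta},
\qquad\theta=\frac1{k(d-1)+2}.
$$
\end{corollary}

\end{document}
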